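# The real threefolds $x^2+y^2+z^2=u\,p(u)$ are universally $CH_0$-trivial: a short proof of a theorem of Colliot-Thélène and Pirutka

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a separable real polynomial that is positive on $\mathbb R$. Colliot-Thélène and Pirutka attached a cohomology class of degree 3 to the threefold $x^2+y^2+z^2=u\,p(u)$ and proved that it is unramified. They showed that it vanishes if and only if a certain function is a sum of four squares, and if and only if the threefold is universally $CH_0$-trivial. We give a short direct proof that all three conditions always hold. This contains their theorem and answers a question they left open. The key step is to multiply $u\,p(u)$ by a square so that it becomes increasing.

## 1. Introduction

Let $p\in\mathbb R[u]$ be separable and positive on $\mathbb R$. (For a separable polynomial, nonnegative and strictly positive mean the same thing.) Put $f(u)=u\,p(u)$. Then $f$ is separable, so the affine threefold
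$$U:\quad x^2+y^2+z^2=f(u)$$
is smooth. Let $X$ be any smooth projective real variety containing $U$ as a dense open subset, for example the quadric surface bundle over $\mathbb P^1_{\mathbb R}$ of [CTP]. Let $\Delta$ be the smooth projective curve with affine equation
$$w^2=v\,p(-v),$$
and put $W=X\times_{\mathbb R}\Delta$. We write $A_0$ for the group of zero-cycles of degree 0 modulo rational equivalence. We write $(a_1,\dots,a_n)$ for the cup product of the square classes of the $a_i$ in Galois cohomology with coefficients $\mathbb Z/2$.

The main theorem of Colliot-Thélène and Pirutka, stated by them for $p$ monic and nonconstant, is the following.

**Theorem A** ([CTP, Théorème 1.1]). *The class $(u+v,-1,-1)\in H^3(\mathbb R(W),\mathbb Z/2)$ is unramified over $\mathbb R$, and the following conditions are equivalent.*

- **(i)** *This class is zero.*
- **(ii)** *The function $u+v$ is a sum of four squares in $\mathbb R(W)$.*
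- **(iii)** *$A_0(X_F)=0$ for every field $F\supset\mathbb R$.*

### Previous work

The proof in [CTP] has four main ingredients:

1. the Colliot-Thélène–Skorobogatov description of zero-cycles on quadric surface bundles by reduced norms over the discriminant curve [CTSk];
2. the Merkurjev–Suslin theorem [MS], to pass from a vanishing symbol to a reduced norm;
3. a case analysis over all discrete valuations of $\mathbb R(W)$, to show that the class is unramified;
4. the triviality of unramified cohomology for universally $CH_0$-trivial varieties [Me].

Benoist and Pirutka [BP, Remark 1.4] observed that [CTSk] is not needed to deduce irrationality from nonvanishing of the class. I know of no other complete proof of Theorem A.

Using Theorem A, the paper [CTP] establishes (i)–(iii) in these cases:

- $p=u^2+au+b$ with $b\ge a^2/3$ (Théorème 5.1);
- $p$ even with nonnegative coefficients (Théorème 5.3, with further examples in Remarque 5.4);
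- $\deg p=2$ and the elliptic curve $z^2=f(u)$ has complex multiplication by an order of odd discriminant (Théorème 9.2).

Whether (i)–(iii) always hold is stated as open in [CTP, §1.4] and again in the introduction of [CTPS]. Over the field of real Puiseux series they can fail [BP, Theorem 1.1]. There is also a recent preprint [CTSc] on real quadric fibrations, whose text I have not been able to consult.

### What is new

**Theorem B.** *Conditions (i), (ii) and (iii) hold for every separable positive $p\in\mathbb R[u]$.*

Theorem B implies all of Theorem A: the zero class is unramified, and three true statements are equivalent. It also contains all the special cases above and answers the open question.

The proof uses none of the ingredients 1–4 and no result of [CTP]. We choose a polynomial $h$ such that $g=fh^2$ has positive derivative. The divided difference $r$ of $g$ is then a positive polynomial in two variables, and we use this twice. First, $r$ is a sum of four squares, which gives (ii) and (i). Second, the curve $r=0$ has no real point, which lets us read off (iii) from the divisor of one explicit function on one curve.

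The use of a divided difference and Euler's identity to prove (ii) comes from [CTP, §5], where $h=1$. The new steps are the multiplier $h$ and the direct proof of (iii). Gaining positivity by multiplying by a high power of a fixed polynomial is in the spirit of classical theorems of Pólya and Reznick, which we do not need.

## 2. Standard facts

We use two classical theorems on sums of squares.

**(H)** (Hilbert [Hi].) *A polynomial in $\mathbb R[s,t]$ that is nonnegative on $\mathbb R^2$ is a sum of four squares in $\mathbb R(s,t)$.*

**(W)** (Witt [Wi].) *If $V$ is an integral $\mathbb R$-variety of dimension at most 1 with $V(\mathbb R)=\emptyset$, then $-1$ is a sum of two squares in $\mathbb R(V)$.*

Statement (W) is trivial if $V$ has dimension 0 or is not geometrically integral, since then $\mathbb R(V)\supset\mathbb C$. Both statements also follow from Artin's theorem and Pfister's bound $2^d$ for sums of squares in dimension $d$; see [Lam, Chapter XI, §4].

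We also use two general facts about a smooth projective geometrically integral variety $Y$ over a field $k$ of characteristic 0.

**(Z1)** *If $Y$ is $k$-rational, then $A_0(Y)=0$.* This follows from the birational invariance of $A_0$ ([CTC, Proposition 6.3], [Fu, Example 16.1.11]).

**(Z2)** *Let $o\in Y(k)$, and let $\eta\in Y(k(Y))$ be the generic point. If $[\eta]=[o]$ in $CH_0(Y_{k(Y)})$, then $A_0(Y_F)=0$ for every field $F\supset k$.* This is the usual criterion by decomposition of the diagonal [ACTP, Lemma 1.3]. The original proof uses it too.

## 3. Making the polynomial increasing

**Lemma 1.** *Let $h=(1+u^2)^N$ and $g=fh^2$. If the integer $N$ is large enough, then $g'>0$ on $\mathbb R$.*

*Proof.* The function $\sqrt{1+u^2}\;p'(u)/p(u)$ is continuous on $\mathbb R$ and has finite limits at $\pm\infty$. Let $M$ bound its absolute value. For $u\in\mathbb R$, put $\tau=|u|/\sqrt{1+u^2}$. Differentiating $g=uph^2$ gives
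$$\frac{g'(u)}{p(u)h(u)^2}=1+\frac{u\,p'(u)}{p(u)}+\frac{4Nu^2}{1+u^2}\ \ge\ 1-M\tau+4N\tau^2 .$$
The right side is positive for all $\tau$ as soon as $16N>M^2$. ∎

Fix such an $N$, and define $r\in\mathbb R[s,t]$ by
$$g(s)-g(t)=(s-t)\,r(s,t). \tag{1}$$
Then $r(s,s)=g'(s)$. By the mean value theorem, every value of $r$ on $\mathbb R^2$ is a value of $g'$ on $\mathbb R$. Hence
$$r>0\quad\text{on }\mathbb R^2. \tag{2}$$

## 4. Proof of (ii) and (i)

In $\mathbb R(W)$ we have $f(u)=x^2+y^2+z^2$ and $-f(-v)=w^2$. So (1) gives
$$(u+v)\,r(u,-v)=g(u)-g(-v)=(h(u)x)^2+(h(u)y)^2+(h(u)z)^2+(h(-v)w)^2 .$$
The elements $u,v$ are algebraically independent over $\mathbb R$. By (2) and (H), $r(u,-v)$ is therefore a nonzero sum of four squares. By Euler's identity, the nonzero sums of four squares in a field form a multiplicative group. Thus $u+v$ is a sum of four squares, which is (ii).

That (ii) implies (i) is standard, and we recall why. Write $u+v=a+b$, where $a$ and $b$ are sums of two squares. A nonzero sum of two squares $e$ satisfies $(e,-1)=0$, so we are done if $ab=0$. Otherwise put $d=b/a$. Then $u+v=a(1+d)$ and $(a,-1)=(d,-1)=0$. Hence
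$$(u+v,-1,-1)=(1+d,-1,-1)=(1+d,-d,-1)=0,$$
by the Steinberg relation $(1+d,-d)=0$. This is (i). ∎

## 5. Proof of (iii)

**Lemma 2.** *Let $E\supset\mathbb R$ be a field such that $r$ has a zero in $E^2$. Then $A_0(X_E)=0$.*

*Proof.* Let $(s_0,t_0)\in E^2$ be a zero of $r$. The domain $\mathbb R[s_0,t_0]\subset E$ is a quotient of $\mathbb R[s,t]/(r)$. So its spectrum has dimension at most 1 and, by (2), has no real point. By (W), $-1$ is a sum of two squares in $E$.

The form $x^2+y^2+z^2$ is therefore isotropic over $E$. After a linear change of the coordinates $x,y,z$, the equation of $U_E$ becomes
$$x'y'-z'^2=f(u).$$
Solving for $y'$ shows that $X_E$ is $E$-rational. Now apply (Z1). ∎

Let $o=(0,0,0,0)\in U(\mathbb R)$ and $K=\mathbb R(X)$. Write the generic point as
$$\eta=(\alpha,\beta,\gamma,c)\in U(K),\qquad \alpha^2+\beta^2+\gamma^2=f(c).$$
Since $c$ is transcendental over $\mathbb R$, the elements $f(c)$, $h(c)$ and $r(c,c)=g'(c)$ are nonzero. By (Z2), it suffices to show that $[\eta]=[o]$ in $CH_0(X_K)$.

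**A curve through $o$ and $\eta$.** Consider the affine plane curve over $K$, with coordinates $(\lambda,u)$,
$$C_0:\quad f(c)\,\lambda^2=f(u).$$
It is smooth and geometrically integral, because $f$ is separable and nonconstant. Let $C$ be its smooth projective completion. The map
$$(\lambda,u)\longmapsto(\lambda\alpha,\lambda\beta,\lambda\gamma,u)$$
sends $C_0$ into $U_K$, and extends to a morphism $j:C\to X_K$. It sends $P_0=(0,0)$ to $o$ and $P_1=(1,c)$ to $\eta$. The function $\lambda$ is a uniformizer at $P_0$, since $f'(0)\ne0$. The function $u-c$ is a uniformizer at $P_1$, since $f(c)\neq0$.

**A function on the curve.** Put
$$\psi=\lambda\,\frac{h(u)}{h(c)}\in K(C).$$
The equation of $C_0$ gives $g(c)\psi^2=g(u)$. Using (1) and $g(0)=0$, we obtain
$$g(c)\,\psi^2=u\;r(u,0),\qquad\quad g(c)\,(\psi-1)(\psi+1)=(u-c)\;r(u,c). \tag{3}$$
The points of $C\setminus C_0$ are poles of $u$, hence of $\psi$. So all zeros of $\psi$ and of $\psi-1$ lie in $C_0$, and (3) locates them.

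- At a zero of $\psi$, either $r(u,0)=0$ or $u=0$. In the second case the point is $P_0$. This is a simple zero of $\psi$, because $h(0)\neq0$.
- At a zero of $\psi-1$, either $r(u,c)=0$ or $u=c$. In the second case $\lambda=\psi=1$, so the point is $P_1$. This is a simple zero of $\psi-1$ by (3), because $r(c,c)\neq0$.

The functions $\psi$ and $\psi-1$ have the same polar divisor. Therefore
$$\operatorname{div}\Big(\frac{\psi-1}{\psi}\Big)=P_1-P_0+\sum_i n_iQ_i, \tag{4}$$
where $n_i\in\mathbb Z$ and each $Q_i$ is a closed point of $C$ over whose residue field $E_i$ the polynomial $r$ has a zero. A principal divisor has degree 0, so $\sum_i n_i[E_i:K]=0$.

**Conclusion.** The composite $\operatorname{Spec}E_i\to C\to X_K$ defines an $E_i$-rational point of $X_{E_i}$. By Lemma 2, this point is rationally equivalent to $o$ on $X_{E_i}$. Pushing forward along the finite morphism $X_{E_i}\to X_K$ gives
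$$j_*[Q_i]=[E_i:K]\,[o]\quad\text{in }CH_0(X_K).$$
Applying $j_*$ to (4), we get
$$0=[\eta]-[o]+\Big(\sum_i n_i[E_i:K]\Big)[o]=[\eta]-[o].$$
This proves (iii), and completes the proofs of Theorems B and A. ∎

## 6. Remarks

**The earlier examples.** For $p=u^2+au+b$ we have $f'=3u^2+2au+b$. So the condition $b\ge a^2/3$ of [CTP, Théorème 5.1] says exactly that $f$ is already increasing. The hypothesis of [CTP, Théorème 5.3] also makes $f$ increasing. Lemma 1 removes this restriction.

**More squares.** Section 5 applies without change to $x_1^2+\dots+x_n^2=u\,p(u)$ for every $n\ge3$. The smooth projective compactifications of these real varieties are therefore all universally $CH_0$-trivial.

**The role of $\mathbb R$.** Choosing an integer $N>M^2/16$ uses the Archimedean property, and this cannot be avoided. Over the real closed field $\bigcup_n\mathbb R((\varepsilon^{1/n}))$, condition (iii) fails for $p=(u+1)^2+\varepsilon$, by [BP, Theorem 1.1]. In that example $p'/p$ takes the value $\varepsilon^{-1/2}$, which exceeds every integer. Accordingly, our argument does not reprove the variants of Theorem A over other ground fields given in [CTP, §3].

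## References

[ACTP] A. Auel, J.-L. Colliot-Thélène, R. Parimala, *Universal unramified cohomology of cubic fourfolds containing a plane*, in: Brauer groups and obstruction problems, Progr. Math. 320, Birkhäuser, 2017, 29–55.

[BP] O. Benoist, A. Pirutka, *On the rationality of some real threefolds*, J. Inst. Math. Jussieu 25 (2026), 1555–1577. Numbering as in arXiv:2412.13624.

[CTC] J.-L. Colliot-Thélène, D. Coray, *L'équivalence rationnelle sur les points fermés des surfaces rationnelles fibrées en coniques*, Compositio Math. 39 (1979), 301–332.

[CTP] J.-L. Colliot-Thélène, A. Pirutka, *Certaines fibrations en surfaces quadriques réelles*, arXiv:2406.00463. Numbering as in the version accepted in February 2026.

[CTPS] J.-L. Colliot-Thélène, A. Pirutka, F. Scavia, *Variétés réelles semi-algébriquement connexes non stablement rationnelles*, J. Éc. polytech. Math. 13 (2026), 1061–1098; arXiv:2505.21477.

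[CTSc] J.-L. Colliot-Thélène, F. Scavia, *Variétés réelles fibrées en quadriques presque de Pfister*, preprint, 2026, hal-05682664.

[CTSk] J.-L. Colliot-Thélène, A. N. Skorobogatov, *Groupe de Chow des zéro-cycles sur les fibrés en quadriques*, K-Theory 7 (1993), 477–500.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[Hi] D. Hilbert, *Über ternäre definite Formen*, Acta Math. 17 (1893), 169–197.

[Lam] T. Y. Lam, *Introduction to Quadratic Forms over Fields*, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

[Me] A. S. Merkurjev, *Unramified elements in cycle modules*, J. London Math. Soc. (2) 78 (2008), 51–64.

[MS] A. S. Merkurjev, A. A. Suslin, *$K$-cohomology of Severi–Brauer varieties and the norm residue homomorphism*, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 1011–1046.

[Wi] E. Witt, *Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefkörper über reellem Funktionenkörper*, J. reine angew. Math. 171 (1934), 4–11.
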